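\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
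\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{\bfseries Shen-Larsson modules over special Lie superalgebras\\ without weight conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS'$ be the derived algebra of the Lie superalgebra of divergence zero vector fields on a
smooth affine supervariety of dimension $m|n$, where $m\geq1$ and $m+n\geq3$. The superconformal
algebras $\cS'(1,n;\gamma)$ are examples. We determine all submodules of the Shen-Larsson
$\cS'$-modules attached to arbitrary simple data, with no weight condition. We then classify the simple
$\cS'$-modules annihilated by the kernel of the Shen-Larsson homomorphism, and decide when two of them
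are isomorphic or have the same annihilator. As an application, we classify all simple
$\cS'(1,n)$-modules of linear growth. This extends the results of Hu, L\"u and Wang on
$\cS'(1,n)$, weight $\fsl(1,n)$-modules and cuspidal modules.
\end{abstract}

\section{Introduction}

The symbols $\Z$ and $\C$ stand for the integers and the complex numbers, and $\Lambda(n)$ for the
exterior algebra on odd generators $\xi_1,\dots,\xi_n$. Among the superconformal algebras of Kac and
van de Leur \cite{KV} is the series $\cS'(1,n;\gamma)$, $n\geq2$, $\gamma\in\C$. It is obtained by taking the
derived algebra of the superderivations of $\C[t^{\pm1}]\otimes\Lambda(n)$ that preserve
$t^\gamma$ times the standard volume form. For $\gamma=0$ it is written $\cS'(1,n)$.

The construction of Shen \cite{Sh} and Larsson \cite{La} turns a module $P$ over a Weyl algebra and a module $V$ over a
linear Lie algebra into a module $F(P,V)$ over a Lie algebra of vector fields. Its simplicity was studied for Witt
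algebras in \cite{LLZ}, for Witt superalgebras in \cite{XW}, and for divergence zero Lie algebras on the torus and on
$\C^m$ in \cite{DGYZ,HL1}. Gauge modules over the full Lie algebra of vector fields on an affine variety are treated in
\cite{BNZ}, finite conformal modules of types $W$ and $S$ in \cite{BKLR}, and contact superconformal algebras in
\cite{HL2}.

The closest work is that of Hu, L\"u and Wang \cite{HLW} on $\cS'(1,n)$. For simple $P$ and $V$, they proved
that $F(P,V)$ is simple if $E_{0,i}E_{0,j}V\neq0$ for some $i,j\geq1$. Assuming that $V$ is a
\emph{weight} $\fsl(1,n)$-module, they listed the remaining $V$ and found the nontrivial simple subquotients of
$F(P,V)$. Using the classification of Mart\'inez, Mathieu and Zelmanov \cite{MMZ}, they realized every simple
cuspidal module as such a subquotient. Without the weight hypothesis there are further exceptional modules $V$; see
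Remark \ref{r:nonweight}.

In this paper we remove the weight hypothesis from both results, and we prove the first for the
algebra $\cS'$ of any smooth affine supervariety of dimension $m|n$ with a divergence, where $m\geq1$ and $m+n\geq3$.
The Shen-Larsson homomorphism $\pi$ takes values in a superalgebra $\cU$, which is
$K_{1,n}\otimes U(\fsl(1,n))$ in the setting of \cite{HLW}. We allow all simple $\cU$-modules, whether or not they are
tensor products. The results are as follows.
\begin{enumerate}
\item[(1)] We find every $\cS'$-submodule of every simple $\cU$-module (Theorems \ref{t:simple} and \ref{t:sub}). In
particular, for simple $P$ and nontrivial simple $V$, the module $F(P,V)$ is simple \emph{if and only if}
$E_{0,i}E_{0,j}V\neq0$ for some $i,j\geq1$ (Corollary \ref{c:F}).
\item[(2)] Taking the socle $L(M)$ is a bijection from the simple $\cU$-modules $M$ on which the special linear part acts
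nontrivially onto \emph{all} nontrivial simple $\cS'$-modules annihilated by $\ker\pi$. It also matches annihilators
(Theorem \ref{t:class}). This accounts for the simple subquotients of $F(P,V)$ even when $P$ and $V$ are not simple.
\item[(3)] For all $\cS'(1,n;\gamma)$ we compute the exact length of the exceptional modules (Theorem \ref{t:length}).
\item[(4)] The nontrivial simple $\cS'(1,n)$-modules of linear growth are exactly the modules $L(F(P,V))$, with $P$ an
arbitrary simple module and $V$ a nontrivial finite-dimensional simple module (Theorem \ref{t:growth}).
\end{enumerate}
Only (4) depends on the classification of cuspidal modules, and we prove it for $\gamma=0$ only. We do not treat $m=0$ or
the dimensions $1|0$, $1|1$ and $2|0$.

The proofs rest on Proposition \ref{p:image}, which exhibits three large pieces of the algebra $\pi(U(\cS'))$.
They are found by extracting leading coefficients from products of two vector fields, as in \cite{LLZ,HL1,HLW}.
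An ideal of the target that lies inside the image is used in \cite{HL2}, and an argument with operators
$\partial_j\cD\partial_j$ appears in \cite{HL1}. The de Rham differential on exceptional modules is that of \cite{XW,HLW}.
For (4) we adapt Nilsson's weighting functor \cite{Ni}, which was applied to modules finitely generated over the Cartan
subalgebra of Witt and super-Virasoro algebras in \cite{GLLZ,CLZ}.

Section 2 sets up the algebras involved. Section 3 contains the results on simplicity, submodules and simple
subquotients. Section 4 applies them to the superconformal algebras.

\section{Preliminaries}

The ground field is $\C$. Modules and submodules are $\Z_2$-graded, isomorphisms are even, and $\Pi$ is the parity change.
Elements in formulas are homogeneous, and $\pm$ is a sign that depends only on parities. A product of subspaces means the span of
the products. Our algebras have countable dimension, so even endomorphisms of simple modules are scalars.

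\subsection{The Lie superalgebra $\cS'$}

Let $\mathcal O$ be the coordinate ring of a smooth irreducible affine variety of dimension $m$, and let $A$ be the exterior
algebra over $\mathcal O$ of a projective module of rank $n$. We always assume
\[m\geq1,\qquad r:=m+n-1\geq2.\]
Let $T=\operatorname{Der}A$, and let $\cD$ be the superalgebra of differential operators on $A$. For
$A=\C[t_1^{\pm1},\dots,t_m^{\pm1}]\otimes\Lambda(n)$ or $\C[t_1,\dots,t_m]\otimes\Lambda(n)$, this is the Weyl
superalgebra $K_{m,n}$ or $K^+_{m,n}$.

A \emph{chart} consists of $0\neq h\in\mathcal O$ and $x_0,\dots,x_r\in A$ such that, after inverting $h$, the elements
$x_0,\dots,x_{m-1}$ are \'etale coordinates on $\mathcal O$ and the others are a basis of the projective module. Put $t=x_0$,
$|i|=|x_i|$ and $\partial_i=\partial/\partial x_i$. When we argue \emph{on a chart}, all objects are localized at $h$.
Since $\ad h$ is locally nilpotent on the algebras below, left and right localizations agree. Charts cover the variety. Hence an
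inclusion of left $A$-submodules can be checked on charts, and a simple module embeds in its localization at some chart.

Fix a \emph{divergence}, that is, an even linear map $\dv\colon T\to A$ such that
\[
\dv(aX)=a\dv X+(-1)^{|a||X|}X(a),\qquad \dv[X,Y]=X(\dv Y)-(-1)^{|X||Y|}Y(\dv X).
\]
Every volume form gives one. On a chart it is determined by $\omega_i=\dv\partial_i$. The standard divergence on a
polynomial or Laurent superalgebra has all $\omega_i=0$. Set
\[\cS=\ker\dv,\qquad \cS'=[\cS,\cS].\]
For $X\in T$ let $X^\dagger=X+\dv X\in\cD$. Then
\begin{equation}\label{e:dagger}
(aX)^\dagger=(-1)^{|a||X|}X^\dagger a,\qquad [Z,X^\dagger]=[Z,X]^\dagger\quad(Z\in\cS).
\end{equation}
So there are $\cS$-equivariant maps $\mu\colon T\otimes_AT\to\cD$ and $\delta\colon T\otimes_AT\to T$ given by
\begin{align*}
\mu(X\otimes Y)&=X^\dagger Y,\\
\delta(X\otimes Y)&=X^\dagger Y-(-1)^{|X||Y|}Y^\dagger X=[X,Y]+(\dv X)Y-(-1)^{|X||Y|}(\dv Y)X.
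\end{align*}
The defining identities of $\dv$ give $\cS'\subseteq\operatorname{im}\delta\subseteq\cS$ and
\begin{equation}\label{e:delta}
\delta(aX\otimes Y)=a\,\delta(X\otimes Y)\pm X(a)Y\pm Y(a)X.
\end{equation}
For each chart we fix an ideal $\fa=h^pA$ such that $\fa\,\partial_k\otimes\partial_l$ lies in the unlocalized module
$T\otimes_AT$ for all $k,l$.

\subsection{The Lie superalgebra $\gl(m,n)$ and the Weyl superalgebra $\cW$}

Let $\Omega$ be the superalgebra of differential forms of $A$, with its odd differential $d$. Let $B$ be the superalgebra of
operators on $\Omega$ generated by $\Omega$ and its superderivations. On a chart, $\Omega=A[\theta_0,\dots,\theta_r]$, where
$\theta_i=dx_i$ has parity $|i|+1$. The $\theta_i$ and $\iota_i=\partial/\partial\theta_i$ generate a Weyl superalgebra
$\cW\cong K^+_{n,m}$, and
\[B=\cD\otimes\cW,\qquad d=\sum_i\theta_i\partial_i.\]
The degree operator $N=\sum_i\theta_i\iota_i$ is globally defined. It gives gradings $B=\bigoplus_{k\in\Z}B_k$ and
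$\cW=\bigoplus_{k\in\Z}\cW_k$. The elements
\[E_{i,j}=(-1)^{|i|+|j|}\theta_i\iota_j\qquad(0\leq i,j\leq r)\]
are the matrix units of $\gl(m,n)$, and $\str E_{i,i}=(-1)^{|i|}$. Put $\g=\fsl(m,n)$ and $E=E_{0,0}$. The operator $\ad E$ gives a grading
\[\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_1=\operatorname{span}\{E_{0,i}\mid i\geq1\},\quad
\g_{-1}=\operatorname{span}\{E_{i,0}\mid i\geq1\},\]
with $\g_0=[\g_1,\g_{-1}]$. Since $r\geq2$, the algebra $\g$ is perfect, and it is generated by $\g_1$ as an ideal.
In $\cW$ we have
\begin{equation}\label{e:peirce}
E^2=E,\qquad E_{0,i}=E\,E_{0,i}(1-E),\qquad E_{i,0}=(1-E)E_{i,0}\,E\qquad(i\geq1).
\end{equation}

\begin{lemma}\label{l:weyl}
The homomorphism $U(\gl(m,n))\to\cW_0$ is surjective, and its kernel is generated by $E^2-E$.
\end{lemma}
\begin{proof}
Let $\Theta$ and $\Theta^*$ be the spans of the $\theta_i$ and of the $\iota_i$, so that $\gl(m,n)=\Theta\otimes\Theta^*$.
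With symmetric and exterior powers taken in the super sense, the associated graded map is the surjection
\[S(\Theta\otimes\Theta^*)\longrightarrow\bigoplus_kS^k\Theta\otimes S^k\Theta^*.\]
Its kernel is generated by $\Lambda^2\Theta\otimes\Lambda^2\Theta^*\subseteq S^2(\Theta\otimes\Theta^*)$, because modulo this
subspace the factors from $\Theta$ and from $\Theta^*$ can be permuted independently. The symbol of $E^2-E$ is a nonzero multiple of
$(\theta_0\wedge\theta_0)\otimes(\iota_0\wedge\iota_0)$. The subalgebra $\g_1$ kills the first factor and generates
$\Lambda^2\Theta^*$ from the second, and the first factor generates $\Lambda^2\Theta$. Thus the symbol generates the
$\gl(m,n)$-module $\Lambda^2\Theta\otimes\Lambda^2\Theta^*$. So the associated graded of the ideal generated by $E^2-E$ contains the
kernel of the graded map, and the lemma follows.
\end{proof}

\subsection{The superalgebra $\cU$}

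Let $\cE$ be the Lie superalgebra of superderivations of $\Omega$ of degree zero, and let $\gl_A$ consist of the $A$-linear ones.
For $X\in T$ let $\iota_X\in B_{-1}$ be the contraction, so $\iota_{f\partial_i}=f\iota_i$. The Lie derivative
$\pi(X)=[\iota_X,d]$ defines a homomorphism $\pi\colon T\to\cE$, and $\cE=\pi(T)\oplus\gl_A$. We have
\begin{equation}\label{e:lie}
\pi(aX)=a\pi(X)+(-1)^{|a|+|X|}\,da\,\iota_X,\qquad
\pi(f\partial_i)=f\partial_i+\sum_j(-1)^{|j|(|f|+1)}\partial_j(f)E_{j,i}.
\end{equation}
The second formula is that of Shen and Larsson, with the signs of \cite{XW,HLW}.

Let $\hU$ be the enveloping algebra of the Lie--Rinehart superalgebra $\cE$ over $A$ (see \cite{Ri}). On a chart,
$\hU=\cD\otimes U(\gl(m,n))$. By Lemma \ref{l:weyl}, the natural map $\rho\colon\hU\to B_0$ is surjective, and on a chart its
kernel is generated by $E^2-E$.

By \eqref{e:lie}, the map $\cE\to A$, $\pi(X)+\phi\mapsto\dv X+\str\phi$ $(\phi\in\gl_A)$, is $A$-linear. Let $\cA$ be its
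kernel, and let $\fsl_A=\cA\cap\gl_A$. On a chart,
\begin{equation}\label{e:A}
\fsl_A=A\g,\qquad \cA=A\g\oplus\bigoplus_iA(\partial_i-\omega_iE),\qquad \cE=\cA\oplus AE.
\end{equation}
Let $\cU$ be the subalgebra of $\hU$ generated by $A$ and $\cA$. Since $\pi(\cS')\subseteq\cA$, we obtain
\[\pi\colon U(\cS')\longrightarrow\cU.\]
A $\cU$-module, viewed as an $\cS'$-module, is called a \emph{Shen-Larsson module}. For the standard divergence on a polynomial or Laurent
superalgebra we have $\cU=\cD\otimes U(\g)$. A $\cD$-module $P$ and a $\g$-module $V$ then give the usual module
$F(P,V)=P\otimes V$.

The action of $B_0$ on $A$ gives a homomorphism $B_0\to\cD$. We shall use the notation
\[
R=\pi(U(\cS')),\qquad \overline R=\rho(R),\qquad \bU=\rho(\cU),\qquad \cN=\cU\cap\ker\rho,
\]
and write $\check R$ for the image of $R$ in $\cD$. Note that $\overline R$ supercommutes with $d$.

\subsection{Morita contexts}

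Let $R_1,R_2$ be unital subalgebras of a superalgebra, and let $G,H$ be graded subspaces such that
\[R_1GR_2\subseteq G,\qquad R_2HR_1\subseteq H,\qquad GH\subseteq R_1,\qquad HG\subseteq R_2.\]
We call $(R_1,R_2,G,H)$ a \emph{context}. Simple modules $Y_1$ over $R_1$ and $Y_2$ over $R_2$ are \emph{linked} if they are the two
components of a simple module over $\Gamma=\left(\begin{smallmatrix}R_1&G\\H&R_2\end{smallmatrix}\right)$. The next fact is standard.

\begin{lemma}\label{l:morita}
Linking is a bijection between the isomorphism classes of simple $R_1$-modules not killed by $GH$ and those of simple $R_2$-modules
not killed by $HG$. The annihilators of linked modules determine each other.
If $R_1\subseteq R_2$ and $G=H$ is an ideal of $R_2$ contained in $R_1$, the bijection is restriction.
\end{lemma}
\begin{proof}
For a diagonal idempotent $\varepsilon$ of $\Gamma$, the map $Y\mapsto\varepsilon Y$ is a bijection from the simple $\Gamma$-modules not killed by
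$\varepsilon$ onto the simple $\varepsilon\Gamma\varepsilon$-modules. Its inverse takes the unique simple quotient of the induced module.
If $Y_1\oplus Y_2$ is simple and $Y_1\neq0$, then $Y_2=HY_1$, and $G$ kills no nonzero vector of $Y_2$. So $Y_2\neq0$ if and only if
$GHY_1\neq0$, and $\Ann Y_2=\{u\mid GuH\subseteq\Ann Y_1\}$. The same holds with the roles exchanged. In the last case, if $Y$ is a simple $R_2$-module with
$GY\neq0$, then $Gy=Y$ for all homogeneous $y\neq0$, so $Y\oplus Y$ is a simple $\Gamma$-module.
\end{proof}

\section{Shen-Larsson modules of $\cS'$}

We begin by comparing $R$ with $\cU$.

\begin{lemma}\label{l:span}
We have $\cS'=\operatorname{im}\delta=[\cS',\cS']$. Moreover,
\[A\cS'=T,\qquad A\pi(\cS')=\cA,\qquad \fsl_A\subseteq\pi(\cS')A,\qquad \cU=AR=RA.\]
\end{lemma}
\begin{proof}
Let $\mathcal X=\operatorname{im}\delta$, a subalgebra of $\cS$. Then $\cA'=A\pi(\mathcal X)$ is a Lie subalgebra of $\cE$ contained in
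$\cA$. On a chart, take distinct indices $j,k,l$ and put $D(f)=\delta(f\partial_k\otimes\partial_l)$ for $f\in\fa$. By \eqref{e:delta},
\[D(x_jf)=x_jD(f),\qquad D(x_kf)=x_kD(f)\pm f\partial_l.\]
The second identity gives $A\mathcal X=T$. The first, with \eqref{e:lie}, gives $\theta_j\iota_{D(f)}\in\cA'$. Replacing $f$ by $x_kf$ and
using the second identity, we get $fE_{j,l}\in\cA'$. The off-diagonal matrix units generate $\g$, so $\fsl_A\subseteq\cA'$. Hence $\cA'=\cA$.

Let $\phi=\sum_\nu a_\nu\pi(X_\nu)\in\fsl_A$, with $X_\nu\in\mathcal X$. Then $\sum a_\nu X_\nu=0$, and taking the divergence gives
$\sum(-1)^{|a_\nu||X_\nu|}X_\nu(a_\nu)=0$. Therefore $\phi=\sum(-1)^{|a_\nu||X_\nu|}\pi(X_\nu)a_\nu\in\pi(\mathcal X)A$.

The Lie--Rinehart superalgebra $\cE$ acts on $T$ by brackets with contractions. This action extends the adjoint action of $T$, and it makes
$T\otimes_AT$ a $\cU$-module. On a chart,
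\begin{equation}\label{e:TT}
E_{k,j}\partial_k=\pm\partial_j,\qquad E_{k,j}\partial_l=0\quad(l\neq k).
\end{equation}
Choosing $k\neq j,l$, we see that $\partial_j\otimes\partial_l=\pm E_{k,j}(\partial_k\otimes\partial_l)$. Thus
$T\otimes_AT=\fsl_A(T\otimes_AT)=\mathcal X(T\otimes_AT)$. Applying $\delta$ gives $\mathcal X=[\mathcal X,\mathcal X]$, so $\mathcal X=\cS'$.
Finally, $\cU$ is generated by $A$ and $\pi(\cS')$, and $\pi(\cS')$ normalizes $A$.
\end{proof}

It follows that $\cA$ is a Lie superalgebra, with ideal $\fsl_A$ and quotient $T$. We call a $\cU$-module \emph{scalar} if $\fsl_A$ kills it. The scalar
modules are the $\cD$-modules, pulled back along $\cU\to B_0\to\cD$. In particular $\cN$ kills them, and the kernel of $\cU\to\cD$ is
$\cU\fsl_A$. A simple $\cU$-module $M$ is called
\begin{center}
\emph{regular} if $\cN M\neq0$,\qquad \emph{of de Rham type} if $\cN M=0$ and $M$ is not scalar.
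\end{center}
So each simple $\cU$-module is of exactly one of three kinds.

If $M$ is simple and not scalar, then $\fsl_AM=M$ and $M^{\fsl_A}=0$, as both are submodules. By Lemma \ref{l:span},
\begin{equation}\label{e:inv}
\cS'M=M,\qquad M^{\cS'}=0.
\end{equation}
For a scalar module $P$, Lemma \ref{l:span} and \eqref{e:dagger} give
\[\cS'P=T^\dagger P=:\Delta P,\qquad P^{\cS'}=P^T:=\{p\in P\mid Tp=0\}.\]

\subsection{The image of $U(\cS')$}

\begin{lemma}\label{l:relation}
On a chart, let $M$ be a $\cU$-module with $\g_1^2M=0$. Then $\cN^{3n+3}M=0$.
\end{lemma}
\begin{proof}
First we filter $M$ by submodules, with at most $n+1$ factors, each killed by $\g_{-1}^2$.

Suppose $m\geq2$. Then $E_{0,1}^2M=0$, and applying $(\ad E_{1,0})^4$ gives $E_{1,0}^2M=0$. Applying $\ad E_{i,1}$ and then $\ad E_{j,1}$, with
$i,j\geq2$, gives $E_{i,0}E_{1,0}M=0$ and $E_{i,0}E_{j,0}M=0$. So $\g_{-1}^2M=0$.

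Suppose $m=1$, and grade $\cU$ by $\ad E$. By \eqref{e:A} and the PBW theorem, elements of degree at least $2$ lie in $\cU\g_1^2$. Elements of degree
less than $-n$ vanish, because $\g_{-1}$ is odd of dimension $n$. Consider a product $\phi_1u_1\phi_2\cdots u_{n-1}\phi_n$, with
$\phi_i\in\g_{-1}^2$ and $u_i\in\cU$ homogeneous in this grading. Either some $u_i$ has degree at least $2$, or the product has degree at most $-n-1$.
In both cases it kills $M$. Thus $J=\cU\g_{-1}^2\cU$ satisfies $J^nM=0$, and the submodules $J^iM$ give the filtration.

It remains to show that $\cN^3M=0$ when $\g_1^2M=\g_{-1}^2M=0$. The modules $M/\g M$ and $(\g M)^{\g}$ are scalar, so it suffices to show that
$\cN$ kills $M'=\g M/(\g M)^{\g}$. As $\g$ is perfect, we have $\g M'=M'$ and $(M')^{\g}=0$. Since $\g_0=[\g_1,\g_{-1}]$,
\[M'=\g_1M'\oplus\g_{-1}M'.\]
The sum is direct because the intersection is killed by $\g_1$ and $\g_{-1}$, hence by $\g$. Giving the two summands degrees $1$ and $0$ makes $M'$ a graded
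$\cU$-module. Let $E$ act as the degree operator. By \eqref{e:A} this extends the action to $\cE$, hence to $\hU$, and $E^2-E$ acts as zero.
So $\ker\rho$ kills $M'$.
\end{proof}

Put
\[\cJ=\bU\,\fsl_A\subseteq B_0,\qquad \cI=\cJ B_{-1}\cJ\subseteq B_{-1}.\]

\begin{lemma}\label{l:J}
$\cJ$ is an ideal of $B_0$. On a chart, $\cI=\bU\g_1\iota_0\g_1\bU$.
\end{lemma}
\begin{proof}
We work on a chart, where $\cJ=\bU\g_1\bU$. The idempotent $E$ normalizes $\bU$, so $B_0=\bU+\bU E=\bU+E\bU$. By \eqref{e:peirce},
$B_0\g_1=\bU\g_1$ and $\g_1B_0=\g_1\bU$. Hence $\cJ=B_0\g_1B_0$ is an ideal. Also
\[\cI=\bU\g_1(1-E)B_{-1}E\,\g_1\bU,\qquad (1-E)B_{-1}E=\iota_0B_0',\]
where $B_0'$ is generated by $\cD$ and the $E_{i,j}$ with $i,j\geq1$. These generators normalize $\g_1$, so
$B_0'\g_1\subseteq\g_1B_0=\g_1\bU$. The second assertion follows.
\end{proof}

The following proposition is the basis of all our results.

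\begin{proposition}\label{p:image}
We have
\[\text{\upshape(1)}\ \ \cN^{3n+3}\subseteq R,\qquad \text{\upshape(2)}\ \ [d,\cI]\subseteq\overline R,\qquad
\text{\upshape(3)}\ \ T^\dagger\cD T\subseteq\check R.\]
\end{proposition}
\begin{proof}
Fix a chart. For $i\geq1$ and $f\in\fa$, let
\[X_i(f)=\delta(\partial_0\otimes f\partial_i)=(\partial_0(f)+\omega_0f)\partial_i-\dv(f\partial_i)\partial_0\in\cS'.\]
With a formal variable $s$, we have $X_i(\ee^{st}f)=\ee^{st}(X_i(f)+sf\partial_i)\in\cS'[[s]]$. By \eqref{e:lie}, the series
$\pi(X_i(\ee^{st}f))$ equals
\[\ee^{st}\bigl(\pi(X_i(f))+s\pi(f\partial_i)\pm s\theta_0\iota_{X_i(f)}+s^2fE_{0,i}\bigr).\]
For $y\in\cE$ we have $\ee^{st}y=(y-s\,y(t))\ee^{st}$, while $\partial_i(t)=0$ and $X_i(f)(t)=-\dv(f\partial_i)$.
Writing dots for polynomials of lower degree in $s$, we obtain
\begin{align*}
\pi(X_i(\ee^{st}f))&=\ee^{st}(s^2fE_{0,i}+\cdots)=(s^2fE_{0,i}+\cdots)\ee^{st}&&\text{in }\hU[[s]],\\
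\iota_{X_i(\ee^{st}f)}&=(sf\iota_i+\cdots)\ee^{st}&&\text{in }B[[s]],\\
X_i(\ee^{st}f)&=\ee^{st}(sf\partial_i+\cdots)=(s(f\partial_i)^\dagger+\cdots)\ee^{st}&&\text{in }\cD[[s]].
\end{align*}
Multiply each line on the right by the image of $X_j(\ee^{-st}g)$, where $j\geq1$ and $g\in\fa$. The exponentials cancel, and we take the
coefficients of $s^4$, $s^3$ and $s^2$, respectively. In $B$ we have $[d,\iota_X\pi(Y)]=\pm\pi(X)\pi(Y)$ and
$\iota_iE_{0,j}=\pm\theta_0\iota_i\iota_j=\pm E_{0,i}\iota_0E_{0,j}$. Therefore, for all $i,j\geq1$,
\begin{equation}\label{e:lead}
\fa^2E_{0,i}E_{0,j}\subseteq R,\qquad [d,\fa^2E_{0,i}\iota_0E_{0,j}]\subseteq\overline R,\qquad
\mu(\fa^2\partial_i\otimes\partial_j)\subseteq\check R.
\end{equation}

(1) Let $\mathfrak c$ be the largest ideal of $\cU$ contained in $R$. The element $u=h^{2p}E_{0,i}E_{0,j}$ supercommutes with $A$, so
$\cU u\,\cU=RAuAR\subseteq R$ by \eqref{e:lead}. Thus on each chart $\g_1^2$ kills $\cU/\mathfrak c$. Lemma \ref{l:relation} gives
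$\cN^{3n+3}\subseteq\mathfrak c$ on each chart, hence globally.

(2) The space $\{b\in B_{-1}\mid[d,b]\in\overline R\}$ is an $\overline R$-bimodule. As in (1), the largest $\bU$-bimodule inside it contains
$h^{2p}E_{0,i}\iota_0E_{0,j}$. By Lemma \ref{l:J}, it contains $\cI$ on each chart, hence globally.

(3) The space $\{\beta\in T\otimes_AT\mid\mu(A\beta)\subseteq\check R\}$ is stable under $A$ and $\cS'$, so it is a $\cU$-submodule. On a chart it
contains $\partial_i\otimes\partial_j$ for $i,j\geq1$. These elements generate $T\otimes_AT$ by \eqref{e:TT}. Indeed, applying $E_{i,0}$ with $i\neq j$ gives
$\partial_0\otimes\partial_j$ and $\partial_j\otimes\partial_0$, and then $E_{j,0}$ gives $\partial_0\otimes\partial_0$. Hence $T^\dagger T\subseteq\check R$.
Finally, $\cD=\check RA$, and $T^\dagger\check R=\check RT^\dagger$ by \eqref{e:dagger}. So
$T^\dagger\cD T=\check RT^\dagger T\subseteq\check R$.
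\end{proof}

\subsection{Simplicity and submodules}

\begin{theorem}\label{t:simple}
(1) A regular simple $\cU$-module is a simple $\cS'$-module.

(2) Let $P$ be a scalar simple $\cU$-module. Its $\cS'$-submodules are the graded subspaces that lie in $P^T$ or contain $\Delta P$. The module
$\Sigma(P)=\Delta P/(\Delta P\cap P^T)$ is simple and nontrivial. In particular, $P$ is a simple $\cS'$-module if and only if $P^T=0$ and $\Delta P=P$.
\end{theorem}
\begin{proof}
(1) The ideal $\cN^{3n+3}$ lies in $R$ and does not kill the module. Apply Lemma \ref{l:morita}.

(2) The listed subspaces are submodules. If $p\notin P^T$ is homogeneous, then $\cD Tp=P$, so $\check Rp\supseteq T^\dagger P$ by
Proposition \ref{p:image}(3). This proves the first assertion. Since $\cS'$ is perfect, $\cS'\Delta P=\Delta P$. This space is nonzero, for otherwise
$TP=0$, contrary to $[\partial_0,t]=1$. Thus $\Delta P\not\subseteq P^T$, and the remaining assertions follow.
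\end{proof}

By a \emph{de Rham complex} we mean a simple $B$-module $C=\bigoplus_{c\in\C}C_c$ on which $N$ is diagonalizable, where $C_c$ is the eigenspace of
eigenvalue $c$. The differential $d\colon C_c\to C_{c+1}$ is an odd $\cS'$-homomorphism. A nonzero $C_c$ is a simple $B_0$-module, and then
$C_{c+k}=B_kC_c$. Conversely, $N$ acts as a scalar $c$ on any simple $B_0$-module $M$. So $M=C_c$ for a unique de Rham complex $C$, namely the unique simple
quotient of $B\otimes_{B_0}M$.

Apply Lemma \ref{l:morita} to $\cJ\subseteq\bU\subseteq B_0$. It shows that \emph{restriction is a bijection from the non-scalar simple $B_0$-modules onto
the $\cU$-modules of de Rham type}. For such a module $M=C_c$, we put $M^{\pm}=C_{c\pm1}$.

\begin{lemma}\label{l:complex}
Let $C$ be a de Rham complex with $C_c\neq0$.

(1) $C_c$ is a simple $\cU$-module. If it is scalar, then one of the following holds:
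\begin{itemize}
\item[(a)] $\gl_A$ acts on $C_c$ by zero, $C_{c-1}=0$, and neither $C_{c+1}$ nor $C_{c+2}$ is scalar;
\item[(b)] $\gl_A$ acts on $C_c$ by the supertrace, and $C_{c+1}=0$.
\end{itemize}

(2) If $C_c$ is not scalar, then $C_{c\pm1}\neq0$, at most one of $C_{c\pm1}$ is scalar, and $C_{c+1}\ncong C_c,\Pi C_c$ as $\cU$-modules.

(3) If $C_{c+1}\neq0$, then $dC_c\neq0$.

(4) If neither $C_c$ nor $C_{c-1}$ is scalar, then $\cI x=C_{c-1}$ for every homogeneous $0\neq x\in C_c$.
\end{lemma}
\begin{proof}
Choose a chart such that $C$ embeds in its localization. On it, $B_1=\sum_iB_0\theta_i$ and $B_{-1}=\sum_iB_0\iota_i$.

(1) Only the scalar case remains. Choose an even $\phi\in\gl_A$ with $\str\phi=1$. Then $\cE=\cA\oplus A\phi$, and $[\cA,\phi]\subseteq\fsl_A$ by
\eqref{e:A}. So $\phi$ acts on $C_c$ as a scalar $\kappa$, and $C_c$ is simple over $\cU$. On the chart, $E$ acts on $C_c$ as $\kappa$, so $\kappa\in\{0,1\}$.

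If $\kappa=1$, then $\theta_0=\theta_0(1-E)$ kills $C_c$, and so does $\theta_i=\pm[E_{i,0},\theta_0]$ for $i\geq1$. Thus $C_{c+1}=0$.
If $\kappa=0$, then $\iota_0=\iota_0E$ and $\iota_i=\pm[E_{0,i},\iota_0]$ kill $C_c$. Thus $C_{c-1}=0$. In this case, for $0\neq v\in C_c$, the vectors
$E_{1,0}\theta_0v=\pm\theta_1v$ and $E_{2,0}\theta_0\theta_1v=\pm\theta_2\theta_1v$ are nonzero, since $\iota_1$ and $\iota_1\iota_2$ send them to $\pm v$.

(2) For $i\neq j$ we have $E_{i,j}=\pm\theta_i\iota_j=\pm\iota_j\theta_i$. So $C_c$ would be scalar if one of $C_{c\pm1}$ vanished. The second assertion follows from (1).
For the third, we may assume that $C_{c+1}$ is not scalar. Then the $\cU$-module structures determine the $B_0$-module structures, and $N$ acts by different scalars.

(3) If $dC_c=0$, then each $\theta_i=[d,x_i]$ kills $C_c$, so $C_{c+1}=0$.

(4) We have $\cJ x=C_c$, $B_{-1}C_c=C_{c-1}$ and $\cJ C_{c-1}=C_{c-1}$.
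\end{proof}

A simple $\cD$-module $P$, pulled back to $B_0$, is the term $C_0$ of a de Rham complex. Write $\Omega^1(P)=C_1$. By Lemma \ref{l:complex},
$P\mapsto\Omega^1(P)$ is a bijection onto the modules $M$ of de Rham type for which $M^-$ is scalar.

For any $M$ of de Rham type, define
\[L(M)=d(\cS'M^-),\qquad Z(M)=\{x\in M\mid\cS'dx=0\}.\]
By \eqref{e:inv}, $L(M)=dM^-$ unless $M^-$ is scalar, and $Z(M)=\ker d$ unless $M^+$ is scalar.

\begin{theorem}\label{t:sub}
Let $M$ be of de Rham type. Then $0\neq L(M)\subseteq Z(M)\neq M$, and the $\cS'$-submodules of $M$ are exactly
\[0,\qquad M,\qquad\text{and the graded subspaces between }L(M)\text{ and }Z(M).\]
In particular, $M$ is indecomposable and is never simple. The modules $L(M)$ and $M/Z(M)$ are simple and nontrivial, and $\cS'$ acts by zero on $Z(M)/L(M)$.
Moreover,
\begin{equation}\label{e:top}
M/Z(M)\cong\begin{cases}\Pi L(M^+)&\text{if $M^+$ is not scalar},\\ \Pi\Sigma(M^+)&\text{if $M^+$ is scalar},\end{cases}
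\qquad L(\Omega^1(P))\cong\Pi\Sigma(P).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{l:complex}, $dM^-\neq0$ and $dM\neq0$. So \eqref{e:inv} gives $L(M)=\cS'dM^-\neq0$ and $\cS'dM=dM\neq0$. In particular $Z(M)\neq M$.
The chain $L(M)\subseteq dM^-\subseteq\ker d\subseteq Z(M)$ has trivial factors, by the formula $\pi(X)=[\iota_X,d]$. As $\cS'$ is perfect,
$\cS'Z(M)\subseteq L(M)$. Thus the listed subspaces are submodules.

Let $0\neq x\in M$ be homogeneous. We show that $Rx\supseteq L(M)$, and that $Rx=M$ if $x\notin Z(M)$. We use Proposition \ref{p:image}(2) and
Lemma \ref{l:complex}(4) throughout.

\emph{Case 1: $dx=0$.} If $M^-$ is not scalar, then $Rx\supseteq[d,\cI]x=d\,\cI x=dM^-$. Suppose that $M^-$ is scalar. By \eqref{e:inv} there is a homogeneous $X\in\cS'$
with $0\neq Xx=\pm d\iota_Xx$. The vector $\iota_Xx\in M^-$ is not $\cS'$-invariant, since $M^{\cS'}=0$. By Theorem \ref{t:simple}(2),
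$R\iota_Xx\supseteq\cS'M^-$. Hence $Rx\supseteq L(M)$.

\emph{Case 2: $dx\neq0$ and $M^+$ is not scalar.} By Lemma \ref{l:complex}(2), the annihilators of $x$ and $dx$ in $\cU$ are distinct maximal graded left ideals.
Choose a homogeneous $u\in\cU$ with $ux=0$ and $u\,dx\neq0$. For $b\in\cI$ we have $b\rho(u)\in\cI$ and $[d,b\rho(u)]x=\pm bu\,dx$. Thus
$Rx\supseteq\cI u\,dx=M$.

\emph{Case 3: $dx\neq0$ and $M^+$ is scalar.} Then $M^-$ is not scalar. Choose a homogeneous $u\in\fsl_A$ with $ux\neq0$. Since $u\,dx=0$, we have $[d,bu]x=d(bux)$ for
$b\in\cI$. Hence $Rx\supseteq dM^-=L(M)$. If $x\notin Z(M)$, then Theorem \ref{t:simple}(2) gives $R\,dx\supseteq\cS'M^+\supseteq dM$. So $M=Rx+\ker d$, and
\[M=\cS'M\subseteq Rx+dM^-=Rx.\]

This proves the list of submodules. The modules $L(M)$ and $M/Z(M)$ are therefore simple, and they are nontrivial by \eqref{e:inv}.

The odd map $d$ identifies $M/Z(M)$ with $dM/(dM)^{\cS'}$. If $M^+$ is not scalar, this is $L(M^+)$. If $M^+$ is scalar, then $dM=\cS'dM\neq0$ forces
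$dM=\Delta M^+$ by Theorem \ref{t:simple}(2). Finally, the kernel of $d\colon P\to\Omega^1(P)$ contains $P^T$ by \eqref{e:inv}, and it does not contain $\Delta P$.
So it equals $P^T$. This proves \eqref{e:top}.
\end{proof}

We now specialize to tensor products. A simple module over $K_{m,n}$ or $K_{m,n}^+$ has the form $P_1\otimes\Lambda(n)$, where $P_1$ is a simple module over the
purely even Weyl algebra. It has no endomorphisms, even or odd, other than scalars. By the density theorem, $F(P,V)$ is then a simple $\cU$-module for each simple $V$,
and as a $\cU$-module it determines $(P,V)$ up to a simultaneous parity change.

\begin{corollary}\label{c:F}
Let $\cD=K_{m,n}$ or $K^+_{m,n}$, with the standard divergence. Let $P$ be a simple $\cD$-module and $V$ a nontrivial simple $\fsl(m,n)$-module. The following are equivalent.

(1) The $\cS'$-module $F(P,V)$ is not simple.

(2) $E_{0,i}E_{0,j}V=0$ for all $i,j\geq1$.

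(3) $V$ is an eigenspace $Q_c$ of $N$ in a simple $\cW$-module $Q$ on which $N$ is diagonalizable.

\noindent In this case Theorem \ref{t:sub} applies, with $C=P\otimes Q$.
\end{corollary}
\begin{proof}
By Theorems \ref{t:simple} and \ref{t:sub}, (1) says that $\cN$ kills $M=F(P,V)$. This is equivalent to (2), by Lemma \ref{l:relation} and the inclusion $\g_1^2\subseteq\cN$.
Since $\theta_0^2=0$, (3) implies (2). If (1) holds, then $M$ is a module over $B_0=\cD\otimes\cW_0$. By \eqref{e:peirce}, $E$ acts as the projection onto $P\otimes\g_1V$ along
$P\otimes\g_{-1}V$. So $V$ is a simple $\cW_0$-module, and we take for $Q$ the simple quotient of $\cW\otimes_{\cW_0}V$.
\end{proof}

\begin{remark}\label{r:nonweight}
Let $m=1$. The operator $E_{1,2}=\theta_1\partial/\partial\theta_2$ fixes the function $\exp(\theta_2/\theta_1)$, so the left ideal $\cW_0(E_{1,2}-1)$ is proper. Let $V$ be a simple quotient of
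$\cW_0/\cW_0(E_{1,2}-1)$. It is simple over $\fsl(1,n)$, since $\gl(1,n)=\fsl(1,n)\oplus\C N$. It is not a weight module, since a root vector has the eigenvalue $1$ on it.
Thus $F(P,V)$ is not simple, although $V$ is not in the list of \cite[Theorem 3.1]{HLW}.
\end{remark}

\subsection{Simple subquotients of arbitrary Shen-Larsson modules}

For regular $M$ put $L(M)=M$. Then $L(M)$ is the unique simple $\cS'$-submodule of $M$ for every non-scalar simple $\cU$-module $M$. The ideal $\ker\pi$ of $U(\cS')$ is the common
annihilator of all Shen-Larsson modules, so the next theorem describes all their nontrivial simple subquotients.

\begin{theorem}\label{t:class}
The map $M\mapsto L(M)$ is a bijection from the isomorphism classes of non-scalar simple $\cU$-modules onto the isomorphism classes of nontrivial simple $\cS'$-modules
annihilated by $\ker\pi$. Moreover,
\[\Ann_{U(\cS')}L(M)=\Ann_{U(\cS')}L(M')\iff\Ann_{\cU}M=\Ann_{\cU}M'.\]
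\end{theorem}
\begin{proof}
Let $J_1=R\cap\cN$ and $J_2=\ker(R\to\cD)$, so that $J_1\subseteq J_2$. We divide the nontrivial simple $R$-modules $Y$ into three classes.

\emph{Class I: $J_1Y\neq0$.} We have $J_1^{3n+3}\subseteq\cN^{3n+3}\subseteq J_1$. So these are the simple $R$-modules not killed by the ideal $\cN^{3n+3}$ of $\cU$.
By Lemma \ref{l:morita}, they correspond bijectively to the regular modules.

\emph{Class II: $J_1Y=0$ and $J_2Y\neq0$.} Here $Y$ is an $\overline R$-module. We claim that
\begin{equation}\label{e:cube}
\rho(J_2)^3\subseteq[d,\cI]\subseteq\rho(J_2).
\end{equation}
The second inclusion holds because $\cI$ kills all forms of degree at most $1$, so that $[d,\cI]$ kills $A$. For the first, note that $\rho(J_2)\subseteq\cJ$. An element $u\in\rho(J_2)$
kills $1\in A$, so it lies in $\overline R\pi(\cS')$. Hence $u=[d,b]$ for some $b\in B_{-1}$. For $u_1,u_2\in\rho(J_2)$ we get $u_1uu_2=\pm[d,u_1bu_2]\in[d,\cI]$.

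By \eqref{e:cube}, class II consists of the simple $\overline R$-modules not killed by $[d,\cI]$. Now $\widetilde R=\overline R+B_{-1}d$ is a subalgebra of $B_0$ with ideal $B_{-1}d$.
An element $u\in\overline R\cap B_{-1}d$ satisfies $du=\pm ud=0$, so the ideal $\overline R\cap B_{-1}d$ of $\overline R$ has square zero. Therefore the simple $\overline R$-modules are the simple
$\widetilde R$-modules killed by $B_{-1}d$. On them, $d\,\cI$ acts as $[d,\cI]$.

By Proposition \ref{p:image}(2), $(\widetilde R,B_0,dB_0,\cI)$ is a context. By Lemma \ref{l:complex}, a simple $B_0$-module $C_{c-1}$ is not killed by $\cI dB_0$ if and only if neither $C_{c-1}$ nor
$C_c$ is scalar. In that case Lemma \ref{l:complex}(4) shows that $dC_{c-1}\oplus C_{c-1}$ is a simple module over the matrix algebra of the context. So $C_{c-1}$ is linked to
$dC_{c-1}=L(C_c)$, which is killed by $B_{-1}d$. By Lemma \ref{l:morita}, $L$ is a bijection onto class II from the modules $M$ of de Rham type with $M^-$ not scalar.

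\emph{Class III: $J_2Y=0$.} Here $Y$ is an $\check R$-module. By Proposition \ref{p:image}(3) and \eqref{e:dagger}, $(\check R,\cD,T^\dagger\cD,\cD T)$ is a context. The space $T^\dagger\cD T$
contains $\cS'\cS'$, so it does not kill $Y$. For a simple $\cD$-module $P$, the pair $\Delta P\oplus P$ is a module over the matrix algebra of the context, and its quotient $\Sigma(P)\oplus P$ is
simple. Thus $P\mapsto\Sigma(P)$ is a bijection onto class III. By \eqref{e:top}, $L$ is a bijection onto class III from the modules $M$ of de Rham type with $M^-$ scalar.

This proves the first assertion. For $M$ of de Rham type, the contexts $(\bU,B_0,\cJ,\cJ)$ and $(B_0,B_0,B_1,B_{-1})$ show that $\Ann_\cU M$, $\Ann_{B_0}M$ and $\Ann_{B_0}M^-$ determine one another.
So the class of $L(M)$ can be read off from $\Ann_\cU M$, as well as from $\Ann_RL(M)$. Within each class, $L(M)$ is linked, up to parity, to $M$ or to $M^-$ by a fixed context.
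The second assertion now follows from Lemma \ref{l:morita}.
\end{proof}

\section{Modules over the superconformal algebras}

In this section $A=\C[t^{\pm1}]\otimes\Lambda(n)$ with $n\geq2$, and $x_i=\xi_i$ for $i\geq1$. We take $\omega_0=\gamma t^{-1}$ and $\omega_i=0$ for $i\geq1$, so that $\cS'=\cS'(1,n;\gamma)$.
Throughout, $P=P_1\otimes\Lambda(n)$ is a simple $K_{1,n}$-module.

\subsection{Lengths of Shen-Larsson modules}

Let $V$ be a simple $\gl(1,n)$-module, and let $F(P,V)$ be the restriction of the $\hU$-module $P\otimes V$. The algebra $\cU$ is generated by $A$, $\g$, the $\partial_i$ with $i\geq1$, and
$\partial_0-\gamma t^{-1}N/(1-n)$. So $F(P,V)$ is a simple $\cU$-module, and changing the scalar by which $N$ acts on $V$ amounts to replacing $P$ by a twist $t^aP$.

If $\g_1^2V\neq0$, then $F(P,V)$ is regular, hence simple over $\cS'$. If $\g V=0$, then Theorem \ref{t:simple}(2) applies. In the remaining case we may assume that $V=Q_c$, as in Corollary \ref{c:F}(3).

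Write $Q=\Lambda(\theta_0)\otimes Q'$, where $Q'=\ker\iota_0$. The Koszul complex $\Lambda(n)\otimes Q'$, with differential $\sum_{i\geq1}\theta_i\partial_i$, is graded by $N$. Let $\beta_k$ be the dimension of its
cohomology in degree $k$. Let $\alpha_0(a)$ and $\alpha_1(a)$ be the dimensions of the kernel and the cokernel of $\partial_0+at^{-1}$ on $P_1$. Put $\varepsilon_\pm=1$ if $\g Q_{c\pm1}=0$, and $\varepsilon_\pm=0$ otherwise.

\begin{theorem}\label{t:length}
If $\g Q_c\neq0$, then the $\cS'(1,n;\gamma)$-module $F(P,Q_c)$ has length
\[2+\alpha_0(0)\beta_c+\alpha_1(0)\beta_{c-1}+\varepsilon_-\alpha_1(\gamma)+\varepsilon_+\alpha_0(-\gamma),\]
where infinite values are allowed and $0\cdot\infty=0$. In particular, the length is $2$ unless $c\in\{-n,\dots,0,1\}$.
\end{theorem}
\begin{proof}
Let $M=F(P,Q_c)$. By Theorem \ref{t:sub}, the length is $2+\dim Z(M)/L(M)$. We use the chain $L(M)\subseteq dM^-\subseteq\ker d\subseteq Z(M)$.

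The complex $P\otimes Q$ is the tensor product of the Koszul complex with the two-term complex $P_1\otimes\Lambda(\theta_0)$, whose differential is $\theta_0\partial_0$. By the K\"unneth formula,
$\ker d/dM^-$ has dimension $\alpha_0(0)\beta_c+\alpha_1(0)\beta_{c-1}$.

The quotient $dM^-/L(M)$ vanishes unless $\varepsilon_-=1$. In that case $\gl_A$ acts on $M^-$ by zero, so $c=1$ and $M^-=P$ up to parity. We have $P^T\subseteq\Delta P$, since $p=\partial_1(\xi_1p)$ for $p\in P^T$.
So the quotient has the dimension of $P/\Delta P$, which is $\alpha_1(\gamma)$.

The quotient $Z(M)/\ker d$ vanishes unless $\varepsilon_+=1$. In that case $\gl_A$ acts on $M^+$ by the supertrace, so $c=-n$. By \eqref{e:A}, the $\cD$-module $M^+$ is $P$, up to parity, with $\partial_0$ replaced by
$\partial_0-\gamma t^{-1}$. Since $dM=\Delta M^+\supseteq(M^+)^T$, the quotient has dimension $\alpha_0(-\gamma)$.

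Finally, $\pi(\sum_i\xi_i\partial_i)$ is null-homotopic on the Koszul complex, and it acts on $\Lambda^j(n)\otimes Q'_k$ as $j+k$. Hence $\beta_k=0$ unless $k\in\{-n,\dots,0\}$.
\end{proof}

\begin{remark}
The modules $N_{n,1}(\lambda)$ of \cite{HLW}, $0\neq\lambda\in\C^n$, are the spaces $Q_c$ with $c=\sum\lambda_i$ and $Q'$ the simple weight module containing the weight $\lambda$. The Koszul complex is then a tensor
product of $n$ two-term complexes. It is exact if $\lambda\notin\Z^n$. If $\lambda\in\Z^n$ has $q$ negative entries, then $\beta_k=\delta_{k,-q}$. Also, $\varepsilon_-=1$ exactly when $\lambda$ is a standard basis vector, and
$\varepsilon_+=1$ exactly when $\lambda=(-1,\dots,-1)$. This determines the trivial subquotients whose dimensions are left open in \cite[Theorem 3.2 and Propositions 3.5, 3.6]{HLW}.
\end{remark}

\subsection{Simple modules of linear growth}

Now let $\gamma=0$, so that $\cS'=\cS'(1,n)$. This algebra is simple \cite{KV}. The elements
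\[\ell_k=t^{k+1}\partial_0+(k+1)t^k\xi_1\partial_1\qquad(k\in\Z)\]
lie in $\cS'$ and satisfy $[\ell_k,\ell_l]=(l-k)\ell_{k+l}$. The operator $\ad\ell_0$ gives a $\Z$-grading of $\cS'$ with finite-dimensional components. A simple module is \emph{cuspidal} if $\ell_0$ is diagonalizable on it,
its eigenspaces are finite-dimensional, and its set of weights is unbounded in both directions. A module $Y$ has \emph{linear growth} if $\dim W^jy=O(j)$ for all $y\in Y$ and all finite-dimensional subspaces $W\subseteq U(\cS')$.

We recall two known results.

\begin{lemma}\label{l:known}
(1) {\upshape(\cite{Ma,MP})} A simple weight module over the Witt algebra with uniformly bounded multiplicities is a subquotient of a module of the intermediate series. In particular, if it has a nonzero weight $b$, then every nonzero
element of $b+\Z$ is a weight.

(2) {\upshape(\cite[Theorem 4.2]{HLW}, based on \cite{MMZ})} Up to parity, every simple cuspidal $\cS'(1,n)$-module is a subquotient of $F(P,V)$ for a simple weight module $P$ and a finite-dimensional simple $\fsl(1,n)$-module $V$.
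\end{lemma}

\begin{lemma}\label{l:fg}
$\cS'(1,n)$ is generated by finitely many homogeneous elements of nonzero degree.
\end{lemma}
\begin{proof}
On $T\otimes_AT$, the operator $\ell_0$ is diagonalizable with finite-dimensional eigenspaces and integer eigenvalues. Multiplication by $t$ shifts the eigenvalues by $1$. For $v$ of weight zero,
$\ell_{\pm1}t^kv=t^{k\pm1}(k+t^{\mp1}\ell_{\pm1})v$. So for large $|k|$, the operator $\ell_{\pm1}$ maps the space of weight $k$ onto that of weight $k\pm1$. Applying $\delta$, we see that $\cS'$ is finitely generated.
The subalgebra generated by the components of nonzero degree is a nonzero ideal, so it equals $\cS'$.
\end{proof}

\begin{theorem}\label{t:growth}
For a nontrivial simple $\cS'(1,n)$-module $Y$, the following are equivalent.

(1) $Y$ has linear growth.

(2) $Y$ is cuspidal, or $Y$ is torsion-free of finite rank over $\C[\ell_0]$.

(3) $Y\cong L(F(P,V))$ for a simple $K_{1,n}$-module $P$ and a nontrivial finite-dimensional simple $\fsl(1,n)$-module $V$.

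\noindent The pair $(P,V)$ in (3) is unique up to isomorphism and simultaneous parity change.
\end{theorem}
\begin{proof}
Uniqueness follows from Theorem \ref{t:class}.

(3)$\Rightarrow$(1). Filter $K_{1,0}$ by the spaces $K_{(j)}=\operatorname{span}\{t^a(t\partial_0)^b\mid|a|+b\leq j\}$, of dimension $(j+1)^2$. Each $p\in P_1$ is killed by a nonzero element of the domain $K_{1,0}$, so
$\dim K_{(j)}p=O(j)$. A finite-dimensional subspace of $U(\cS')$ acts on $F(P,V)$ through $K_{(j_0)}\otimes\End(\Lambda(n)\otimes V)$ for some $j_0$. This gives (1).

(1)$\Rightarrow$(2). Choose a finite-dimensional generating subspace $W$ of $U(\cS')$ that contains $1,\ell_0,\ell_{\pm1},\ell_{\pm2}$. Then $\ell_{\pm k}\in W^k$ for $k\geq1$. Fix a homogeneous $y\neq0$ and a constant $\kappa$ with
$\dim W^jy\leq\kappa j$ for $j\geq1$. Every finite-dimensional subspace of $Y$ lies in some $W^{j_0}y$.

The eigenvectors of $\ell_0$ span a submodule, so $Y$ is either torsion-free over $\C[\ell_0]$ or a weight module. In the first case, $q$ vectors of $W^{j_0}y$ that are independent over $\C[\ell_0]$ give
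$qj\leq\kappa(j_0+j)$ for all $j$. So the rank is at most $\kappa$.

In the second case, let $Y'\subseteq W^{j_0}y$ be a space of vectors of weight $b\neq0$. Since $[\ell_{-k},\ell_k]=2k\ell_0$, we have $\dim\ell_kY'+\dim\ell_{-k}Y'\geq\dim Y'$ for $k\geq1$. These spaces have distinct weights, so
$j\dim Y'\leq\kappa(j_0+j)$ for all $j$. Thus the multiplicity of $b$ is at most $\kappa$. No nonzero vector is killed by all the generators in Lemma \ref{l:fg}, so the zero weight space is finite-dimensional too.
By the same lemma $Y$ has a nonzero weight. Lemma \ref{l:known}(1), applied to a simple subquotient over the Witt algebra, shows that $Y$ is cuspidal.

(2)$\Rightarrow$(3). First, every nontrivial simple subquotient of $F(P,V)$, with $V$ simple and finite-dimensional, has the form (3). This follows from Theorems \ref{t:simple} and \ref{t:sub}, because $Q_{c+1}=\sum_i\theta_iQ_c$ is
finite-dimensional when $Q_c$ is, and $\Omega^1(P)=F(P,\Theta)$. By Lemma \ref{l:known}(2), this settles the cuspidal case.

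Suppose that $Y$ is torsion-free of rank $q$. Let $z$ act as $\ell_0$, and choose homogeneous vectors of $Y$ forming a basis of $\C(z)\otimes_{\C[z]}Y\cong\C(z)^q$. An element $u\in U(\cS')$ of degree $k$ acts by
\[v(z)\longmapsto\Phi_u(z)\,v(z-k),\]
where $\Phi_u$ is a matrix of rational functions. We have $\Phi_{uu'}(z)=\Phi_u(z)\Phi_{u'}(z-k)$ and $\Phi_{\ell_0}=z$. As $U(\cS')$ has countable dimension, there is $a\in\C\setminus\Z$ such that no $\Phi_u$ has a pole in $a+\Z$.
Define a weight module
\[Y_a=\bigoplus_{b\in a+\Z}\C^q,\]
on which $u$ maps the summand of weight $b-k$ to that of weight $b$ by $\Phi_u(b)$. An element $u$ of degree $k$ kills $Y$ if and only if $\Phi_u=0$, and the same holds for $Y_a$. Annihilators are stable under $\ad\ell_0$, so
$\Ann Y=\Ann Y_a$.

By Lemma \ref{l:known}(1), every nonzero subquotient of $Y_a$ has all of $a+\Z$ as its set of weights. Hence $Y_a$ has length at most $q$, and its composition factors are cuspidal. Their annihilators contain $\Ann Y$, and the product of these
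annihilators kills $Y$. Since $Y$ is simple, one of them equals $\Ann Y$. By the cuspidal case,
\[\Ann Y=\Ann L(F(P',V))\]
for a simple $P'$ and a nontrivial finite-dimensional simple $V$. In particular, $\ker\pi$ kills $Y$. Theorem \ref{t:class} gives $Y\cong L(M)$, with $\Ann_\cU M=\Ann_\cU F(P',V)$.

The highest weight space of $V$ is one-dimensional, so $V$ has only scalar endomorphisms and $U(\g)\to\End V$ is surjective. Thus $M$ is a simple module over $K_{1,n}\otimes\End V$. It follows that $M\cong F(P,V)$ for a simple $K_{1,n}$-module $P$.
\end{proof}

\end{document}
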